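# Four lines in ℙ³ and the closure order on orbital varieties of type A

Claude

*Autonomous unpublished manuscript*

**Abstract.** Standard Young tableaux index both the orbital varieties of $\mathfrak{sl}_n$ and the primitive ideals of $U(\mathfrak{sl}_n)$ with trivial central character. Melnikov conjectured that the two resulting inclusion orders coincide. We show that neither order contains the other. We also show that transposition does not reverse the order on orbital varieties, and that a component of a type A Springer fiber need not be normal or Cohen–Macaulay. All the examples come from the two transversals to four lines in $\mathbb P^3$.

## 1. Introduction

We work over $\mathbb C$. Let $\mathfrak n_n$ be the space of strictly upper triangular $n\times n$ matrices and $F_\bullet$ the standard flag. The *tableau* of $N\in\mathfrak n_n$ is the standard tableau whose entries $1,\dots,i$ fill the Jordan type of $N|F_i$, with rows recording block sizes.

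By Spaltenstein [Sp], the matrices with a given tableau $T$ of shape $\lambda$ form an irreducible locally closed subset of $\mathfrak n_n$ of codimension
$$d(\lambda)=\sum_i(i-1)\lambda_i .$$
Let $V_T$ be its closure. The $V_T$ are the closures of the orbital varieties.

There are two natural partial orders on standard tableaux of size $n$.

* **The geometric order:** $S\le_G T$ if $V_S\subseteq V_T$.
* **The Kazhdan–Lusztig order:** $S\le_{KL}T$ if $x\le_L y$ in the left preorder of [KL1], for permutations with recording tableaux $Q(x)=S$ and $Q(y)=T$. Equivalently, the primitive ideals satisfy $I_S\supseteq I_T$ (see [M1, §1.3]).

In both orders the one-column tableau is the minimum.

### Previous results

The main conjecture of Melnikov [M1, §1.11] asserts that the two orders coincide. She checked this by computer for $n\le9$ and reports agreement for $n=10$. Tableaux with two rows or two columns are treated in [M2].

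The implication $\le_{KL}\Rightarrow\le_G$ is stated as a theorem in [M1, §1.6] and [Ta]. It was deduced from the irreducibility of associated varieties of simple highest weight modules, which Williamson [Wi] later disproved for $\mathfrak{sl}_{12}$. His example involves two tableaux of the same shape, which are incomparable in both orders. It therefore invalidated the proof without deciding the implication.

Transposition $T\mapsto T^t$ reverses $\le_{KL}$. Taşkın [Ta, §3.2], following van Leeuwen, asks whether it reverses $\le_G$.

Components of type A Springer fibers are smooth for hook and two-row shapes [Fu]. Fresse and Melnikov [FM] determined the shapes that admit singular components. Perrin and Smirnov [PS] proved that all components are normal and Cohen–Macaulay when $N^2=0$, and [BL] gives a recent normality theorem for related conormal varieties. I know of no earlier non-normal component in type A.

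### New results

We write tableaux row by row:

$$\begin{aligned}
X&=1,3,7,11\,/\,2,4,8,12\,/\,5,9\,/\,6,10, & Y&=1,3,5,7\,/\,2,4,9,11\,/\,6,8\,/\,10,12,\\
D&=1,3,7,11\,/\,2,4,8\,/\,5,9,12\,/\,6,10, & Z&=1,3,5,7\,/\,2,4,9,11\,/\,6,8,12\,/\,10,
\end{aligned}$$

$$\begin{aligned}
S_{14}&=1,2,6,10\,/\,3,7,11,14\,/\,4,8,12\,/\,5,9,13,\\
T_{14}&=1,2,4,6\,/\,3,7,8,10\,/\,5,11,12,14\,/\,9,13.
\end{aligned}$$

The tableaux $X$ and $Y$ are those of Williamson's example.

**Theorem A.**

1. $D\le_{KL}Y$, but $D\not\le_GY$.
2. $S_{14}\le_GT_{14}$, but $S_{14}\not\le_{KL}T_{14}$.

The implication $\le_{KL}\Rightarrow\le_G$ fails for every $n\ge12$, and its converse fails for every $n\ge14$.

**Theorem B.** We have $Y^t\le_GD^t$. For every $n\ge 12$, transposition fails to reverse the geometric order.

**Theorem C.** The Springer fiber of Jordan type $(5,5,3,3)$ has an irreducible component that is neither normal nor Cohen–Macaulay. The same holds for the corresponding orbital variety.

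I do not claim that these sizes are minimal.

### Method

Fung [Fu] builds components from successive choices of subspaces and recognizes them by a dimension count. He then compares them with Kazhdan–Lusztig theory by letting one subspace vary in a $\mathbb P^1$ and applying the decomposition theorem.

We follow this plan, but one of our subspaces is a transversal to four lines, for which there are generically two choices. The branch locus of this double cover is what separates the two orders. A problem with two solutions plays a similar role in the comparison of $SL_3$ bases in [FKK]. The matrices and lattices of §2 are in the spirit of [MV].

## 2. A family of nilpotent matrices

Let $W=\mathbb C^4$ and fix $k$. Let $\mathcal C$ be the variety of tuples $c=(E^j,A_j)_{0\le j\le k}$, where $E^j$ is a complete flag in $W$ and $A_jE^j_i\subseteq E^j_{i-1}$ for all $i$. For fixed flags, each $A_j$ ranges over a space of dimension 6.

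A point $c$ defines an operator and a flag on $W^{k+1}$:
$$(\widetilde Nv)_j=A_jv_j+v_{j+1}\quad(v_{k+1}=0),\qquad G_{4j+i}=W^{j}\oplus E^j_i .$$
Fix a *window* $(a,b)$ with $0\le a<b\le 4k+4$, and put $n=b-a$. The operator and flag induced on $G_b/G_a$ give a matrix $N(c)\in\mathfrak n_n$, up to upper triangular conjugation. Set
$$\mathcal C(T)=\{c: N(c)\in V_T\}.$$

**Lemma 1.** There are smooth maps $\mathcal C\xleftarrow{\pi}\mathcal E\xrightarrow{\rho}\mathfrak n_n$, with $\pi$ surjective, such that $\pi^{-1}\mathcal C(T)=\rho^{-1}V_T$ for all $T$. Moreover:

1. If $\mathcal C(T)$ is nonempty, it is closed and irreducible of codimension $d(\operatorname{sh}T)$.
2. If $\emptyset\ne\mathcal C(S)\subseteq\mathcal C(T)$, then $S\le_GT$.

*Proof.* Let $\mathcal E$ consist of the pairs $(c,\Phi)$, where $\Phi:\mathbb C^{4k+4}\to W^{k+1}$ is an isomorphism taking $F_\bullet$ to $G_\bullet$. This is a principal bundle over $\mathcal C$ for the Borel subgroup. We claim that
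$$(c,\Phi)\mapsto(M,\varphi_0)=(\Phi^{-1}\widetilde N\Phi,\ \mathrm{pr}_0\Phi)$$
identifies $\mathcal E$ with an open subset of $\mathfrak n_{4k+4}\times\operatorname{Hom}(\mathbb C^{4k+4},W)$.

We construct the inverse recursively. Suppose $\varphi_j$ kills $F_{4j}$, and impose the open condition that it induces an isomorphism $F_{4j+4}/F_{4j}\to W$. Transporting the flag and the operator $M$ along this isomorphism gives $(E^j,A_j)$. Then $\varphi_{j+1}=\varphi_jM-A_j\varphi_j$ kills $F_{4j+4}$. At the end $\varphi_{k+1}=0$, and $\Phi=(\varphi_0,\dots,\varphi_k)$. This proves the claim.

Let $\rho$ extract the diagonal block of $M$ in rows $a+1,\dots,b$. Then $\rho^{-1}V_T$ is open in the product of $V_T$ with an affine space, and all assertions follow. ∎

**Lemma 2.** Let $1\le r\le k$. Suppose $A_iA_j=0$ for $1\le i,j<r$, and put $\sigma=A_1+\dots+A_{r-1}$. Let $H\supseteq\operatorname{im}A_0$ be a member of $E^0$, and let $K\subseteq\ker A_r$ be a member of $E^r$. Define
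$$\alpha=\operatorname{rk}(\sigma:K\to W/H),\qquad \beta=\operatorname{rk}(\sigma:H\to W/K),$$
$$\gamma=\operatorname{rk}\big(W\oplus K\to (W/H)\oplus W,\ \ (w,\kappa)\mapsto(\sigma w+\kappa,\ \sigma\kappa)\big).$$
The Jordan type of $\widetilde N$ on $(W/H)\oplus W^{r-1}\oplus K$ has four parts, allowing zeros, all between $r-2$ and $r+2$. The parts $r+2$, $r+1$ and $r-2$ occur $\alpha$, $\gamma-2\alpha$ and $\beta$ times, respectively.

The remaining parts equal $r$ or $r-1$, so the total dimension determines them.

*Proof.* Put $\mathcal O=W[[t]]$ and $g_j=(t-A_1)^{-1}\cdots(t-A_j)^{-1}$, with $g_0=1$. Then $g:=g_{r-1}=t^{1-r}(1+\sigma/t)$, and $\sigma^2=0$. Consider the lattices
$$L=H+t\mathcal O,\qquad L'=g(\mathcal O+t^{-1}K).$$
The chain $L\subseteq g_0\mathcal O\subseteq\dots\subseteq g_{r-1}\mathcal O\subseteq L'$ has quotients $W/H,W,\dots,W,K$. Also $tg_j=g_jA_j+g_{j-1}$. Hence
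$$v\mapsto\sum_{j<r}g_jv_j+t^{-1}gv_r$$
identifies our space with $L'/L$, and $\widetilde N$ with multiplication by $t$.

We have $t^{r+2}L'\subseteq L$. Modulo $L$, the lattice $t^{r+1}L'$ is spanned by $\sigma K$, and $t^rL'$ is spanned by the vectors $\sigma w+\kappa+t^{-1}\sigma\kappa$. So $t^{r+1}$ and $t^r$ have ranks $\alpha$ and $\gamma$.

Finally, $g^{-1}t^{1-r}L=(1-\sigma/t)L$. It follows that $t^{2-r}L\subseteq L'$ and that $(t^{1-r}L+L')/L'$ has dimension $\beta$. Elementary divisors now give the result. ∎

We will compute Jordan types only at every second step of the flag. The following rule supplies the rest.

**The $\mathbb P^1$ rule.** Suppose $NF_{i+2}\subseteq F_i$. Then $F_{i+1}$ may vary in a projective line. The entry $i+1$ lies in column
$$\min\{s:F_{i+1}\subseteq F_i+\ker N^s\}.$$
For general $F_{i+1}$ it therefore lies weakly to the right of $i+2$. This determines the positions of both entries from the Jordan types on $F_i$ and $F_{i+2}$.

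When naming a tableau, we always take these intermediate subspaces to be general. Since $\mathcal C(T)$ is closed, special choices still give points of $\mathcal C(T)$.

## 3. Lines in ℙ³

Points, lines and planes are subspaces of $W$ of dimensions 1, 2 and 3. Let $U_j$ be pairwise skew lines, and let $m$ be a *transversal*, that is, a line meeting all of them. The points $p_j=m\cap U_j$ are distinct, and so are the planes $h_j=m+U_j$.

Choose an operator $R_j$ with image $p_j$ and kernel $h_j$. It lies in the four-dimensional space
$$\mathfrak a_m=\operatorname{Hom}(W/m,m)\subset\operatorname{End}W,$$
in which all products vanish. We use three facts.

**(L1)** We have $\operatorname{im}R_j\subset U_j\subset\ker R_j$, and $R_jU_i=p_j$ for $i\ne j$. A combination of two of the $R_j$ with nonzero coefficients has image and kernel $m$. In particular, any three of the $R_j$ are linearly independent.

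**(L2)** In Lemma 2, suppose $\sigma\in\mathfrak a_m$ and $H,K$ are skew lines meeting $m$. Then $\gamma=2$.

Indeed, $K\to W/H$ is an isomorphism, so $\gamma\ge2$. Since $m=(m\cap H)\oplus(m\cap K)$, each $(w,0)$ has the same image as some $(0,\kappa)$ with $\kappa\in m\cap K$. Hence $\gamma\le 2$.

For any four lines with Plücker vectors $u_j\in\Lambda^2W$, put
$$\Delta=\det(u_i\wedge u_j).$$
Its vanishing is a well-defined closed condition on the lines.

**(L3)** Four pairwise skew lines always have a transversal $m$. The associated $R_j$ are linearly dependent if and only if $\Delta=0$. If $\Delta\ne0$, there are exactly two transversals, and they are skew.

To see this, note that transversals correspond to isotropic directions in the orthogonal complement of the $u_j$. This complement has dimension at least 2, and is a nondegenerate two-dimensional space when $\Delta\neq0$.

Next, let $u$ be the Plücker vector of $m$. The nondegenerate quadratic space $u^\perp/\mathbb Cu$ is $m\otimes(W/m)\cong\mathfrak a_m$, and $u_j$ maps to a nonzero multiple of $R_j$. So $\Delta$ is, up to a nonzero factor, the Gram determinant of the four $R_j$. This proves (L3).

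The locus $\Delta=0$ contains pairwise skew quadruples, for example four lines in one ruling of a smooth quadric.

## 4. The geometry for n = 12

Take $k=3$ and the window $(2,14)$, and write $U_j=E^j_2$. Throughout this section we impose
$$\operatorname{im}A_0\subseteq U_0,\qquad A_3U_3=0.\tag{1}$$
Each condition has codimension one. We apply Lemma 2 with $H=U_0$ in two cases.

* **Case I.** $A_1=A_2=0$, and $U_0$ is skew to $U_1$ and $U_2$. Here $\alpha=\beta=0$ and $\gamma=\dim (K+H)/H$.
* **Case II.** The four lines are pairwise skew with a transversal $m$, and $A_1,A_2$ are nonzero multiples of $R_1,R_2$. Here (L1) and (L2) give the ranks.

| $i$ | $(r,K)$ | type on $F_i$, case I | $(\alpha,\beta,\gamma)$, case II | type on $F_i$, case II |
|---|---|---|---|---|
| 2 | $(1,0)$ | $(1,1)$ | $(0,0,0)$ | $(1,1)$ |
| 4 | $(1,U_1)$ | $(2,2)$ | $(0,0,2)$ | $(2,2)$ |
| 6 | $(2,0)$ | $(2,2,1,1)$ | $(0,1,1)$ | $(3,2,1)$ |
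| 8 | $(2,U_2)$ | $(3,3,1,1)$ | $(1,1,2)$ | $(4,2,2)$ |
| 10 | $(3,0)$ | $(3,3,2,2)$ | $(0,1,1)$ | $(4,3,2,1)$ |

For $i=12$ we have $(r,K)=(3,U_3)$ and $\sigma=A_1+A_2$. Lemma 2 and the $\mathbb P^1$ rule give the following tableaux.

| condition | type on $F_{12}$ | tableau |
|---|---|---|
| I, $U_0\cap U_3=0$ | $(4,4,2,2)$ | $X$ |
| I, $\dim (U_0\cap U_3)=1$ | $(4,3,3,2)$ | $D$ |
| II, $\sigma U_3\subseteq U_0$, $\sigma U_0\subseteq U_3$ | $(4,4,2,2)$ | $Y$ |
| II, $\sigma U_3\subseteq U_0$, $\sigma U_0\not\subseteq U_3$ | $(4,4,3,1)$ | $Z$ |

**Proposition 3.** $D\not\le_GY$.

*Proof.* Take pairwise skew lines with $\Delta=0$, and a transversal. By (L1) and (L3), there is a relation $\sum_{j=0}^3a_jR_j=0$ with every $a_j\neq0$. For $\varepsilon\ne0$, put $A_1=\varepsilon a_1R_1$ and $A_2=\varepsilon a_2R_2$. Then $\sigma\in\langle R_0,R_3\rangle$, so the tableau is $Y$.

These points form a constructible set of codimension at most $2+1+11=14$ in $\mathcal C$. The three terms come from (1), from $\Delta=0$, and from restricting $(A_1,A_2)$ to a line in a 12-dimensional space. Since $d(4,4,2,2)=14$, Lemma 1 shows that this set is dense in $\mathcal C(Y)$. Therefore
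$$\Delta=0\quad\text{on all of }\mathcal C(Y).$$

Now set all $A_j=0$ and take
$$U_0=\langle e_1,e_2\rangle,\quad U_1=\langle e_3,e_4\rangle,\quad U_2=\langle e_2+e_3,e_4\rangle,\quad U_3=\langle e_1,e_3\rangle .$$
This gives a point $c$ with tableau $D$. The only nonzero pairings are $u_0\wedge u_1$, $u_0\wedge u_2$ and $u_2\wedge u_3$. Hence
$$\Delta=(u_0\wedge u_1)^2(u_2\wedge u_3)^2\ne0,$$
and $N(c)\in V_D\setminus V_Y$. ∎

**Proposition 4.** $X\le_GZ$.

*Proof.* The conditions (1) and $A_1=A_2=0$ define an irreducible closed set of codimension 14 with general tableau $X$. By Lemma 1, this set is $\mathcal C(X)$.

At a general point of it, choose a transversal $m$. Then $R_0,\dots,R_3$ is a basis of $\mathfrak a_m$. The maps $U_3/p_3\to m/p_0$ and $U_0/p_0\to m/p_3$ induced by $\sigma\in\mathfrak a_m$ define linear forms $f$ and $f'$ on $\mathfrak a_m$. They are two different matrix entries, and both vanish on $R_0$ and $R_3$. So their common kernel is $\langle R_0,R_3\rangle$.

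Since $f(R_1)$ and $f(R_2)$ are nonzero, there is $\sigma=a_1R_1+a_2R_2$ with $a_1a_2\ne0$ and $f(\sigma)=0$. Necessarily $f'(\sigma)\neq0$. Setting $A_j=\varepsilon a_jR_j$ for $j=1,2$ gives points of $\mathcal C(Z)$, and they tend to the given point as $\varepsilon\to0$. Thus $\mathcal C(X)\subseteq\mathcal C(Z)$, and Lemma 1 applies. ∎

We now pass to transposes. Call $j$ a *descent* of $T$ if $j+1$ lies in a lower row than $j$. It is standard that this happens exactly when the coordinate $N_{j,j+1}$ vanishes on $V_T$. In that case $V_T$ is stable under the group $GL_2^{(j)}$ acting on $\langle e_j,e_{j+1}\rangle$.

The next lemma is a special case of the invariance of $\le_G$ under Vogan's operators [M1, §5.5]. We include a short proof.

**Lemma 5.** Let $S\le_GT$, and suppose that in both tableaux $i$ is a descent and $i+1$ is not. Suppose each has a unique standard rearrangement of $i,i+1,i+2$ in which $i+1$ is a descent and $i$ is not. Then these rearrangements satisfy $S'\le_GT'$.

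*Proof.* Let $\Psi\subset\mathfrak n_n$ be defined by $N_{i,i+1}=N_{i+1,i+2}=0$ and $N_{i,i+2}=1$. The group $GL_2^{(i)}$ acts transitively on the nonzero columns $(N_{i,i+2},N_{i+1,i+2})$, with connected stabilizer. So $V_T\cap\Psi$ is irreducible of dimension $\dim V_T-2$, and its translates fill a dense open subset of $V_T$.

Let $V'\subset\mathfrak n_n$ be the closure of $GL_2^{(i+1)}\cdot(V_T\cap\Psi)$. It is irreducible. Projecting to the row $(N_{i,i+1},N_{i,i+2})$ shows that $\dim V'\ge\dim V_T$.

For $j\ne i,i+1$, the general Jordan type on $F_j$ is the same for $V'$ as for $V_T$. By dimension, $V'$ is therefore the variety attached to a rearrangement of $i,i+1,i+2$ in $T$. Its descents identify it as $V_{T'}$. The construction $V_T\mapsto V'$ preserves inclusions. ∎

Apply Lemma 5 to $X\le_GZ$ with $i=1,5,9$ in turn. Each time, the three boxes form the shape $(2,1)$ or a domino and a separate box, so the rearrangement is unique. The results are
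$$X\mapsto 1,2,6,10\,/\,3,4,8,12\,/\,5,9\,/\,7,11=Y^t,$$
$$Z\mapsto 1,2,5,6\,/\,3,4,9,10\,/\,7,8,12\,/\,11=D^t.$$
Hence
$$Y^t\le_GD^t.\tag{2}$$

Since transposition reverses $\le_{KL}$, relation (2) and Proposition 3 already disprove the conjecture.

## 5. The geometry for n = 14

**Proposition 6.** $S_{14}\le_GT_{14}$.

*Proof.* Take $k=4$ and the window $(3,17)$. Write $h=E^0_3$, $p=E^4_1$, and $U_j=E^j_2$ for $j=1,2,3$. The conditions
$$A_1=A_2=A_3=0,\qquad p\subset h$$
define an irreducible closed set $\mathcal B$ of codimension $19$. Fix a general point of $\mathcal B$. We will choose a fourth line in the pencil of lines $U$ with $p\subset U\subset h$.

The lines $U_1,U_2,U_3$ lie in one ruling of a smooth quadric $\Sigma$. The section $h\cap\Sigma$ is a smooth conic, and $p\notin\Sigma$. Let $U$ be one of the two tangents from $p$ to this conic, touching it at $q$. By generality, $q$ lies on no $U_j$. As $U$ meets $\Sigma$ only at $q$, it is skew to every $U_j$.

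The line $m$ of the other ruling through $q$ is a transversal to $U_1,U_2,U_3,U$. Let $R_1,R_2,R_3,R$ be the associated operators. Their kernels are the tangent planes to $\Sigma$ at $p_1,p_2,p_3,q$. So, if $b$ is the bilinear form of $\Sigma$, each has the form $b(x,\cdot)\,x$ for some $x\in m$.

Such operators span a three-dimensional space. By (L1), there is a relation
$$a_1R_1+a_2R_2+a_3R_3+R=0,\qquad a_1a_2a_3\ne0 .$$
Deform the point by setting $A_j=\varepsilon a_jR_j$ for $j=1,2,3$.

We apply Lemma 2 with $H=h$. We have $h\cap m=q$, because the conic contains no line. We also have $p\ne q$, $Rp=0$ and $Rh=q$. For $r=3$, the operator $\sigma=-\varepsilon(a_3R_3+R)$ with $\varepsilon\neq 0$ has image and kernel $m$, and $\sigma U_3=q$. For $r=4$ we have $\sigma=-\varepsilon R$. These facts and (L1) give the following table.

| $i$ | $(r,K)$ | type, $\varepsilon=0$ | $(\alpha,\beta,\gamma)$, $\varepsilon\ne0$ | type, $\varepsilon\neq0$ |
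|---|---|---|---|---|
| 3 | $(1,U_1)$ | $(2,1)$ | $(0,0,1)$ | $(2,1)$ |
| 5 | $(2,0)$ | $(2,1,1,1)$ | $(0,1,1)$ | $(3,1,1)$ |
| 7 | $(2,U_2)$ | $(3,2,1,1)$ | $(1,1,2)$ | $(4,2,1)$ |
| 9 | $(3,0)$ | $(3,2,2,2)$ | $(0,2,1)$ | $(4,3,1,1)$ |
| 11 | $(3,U_3)$ | $(4,3,2,2)$ | $(0,1,2)$ | $(4,4,2,1)$ |
| 13 | $(4,0)$ | $(4,3,3,3)$ | $(0,1,0)$ | $(4,4,3,2)$ |
| 14 | $(4,p)$ | $(4,4,3,3)$ | $(0,1,0)$ | $(4,4,4,2)$ |

By the $\mathbb P^1$ rule, the tableau is $S_{14}$ for $\varepsilon=0$ and $T_{14}$ for $\varepsilon\ne0$. Since $d(4,4,3,3)=19$, we have $\mathcal B=\mathcal C(S_{14})$. Letting $\varepsilon\to0$ gives $\mathcal B\subseteq\mathcal C(T_{14})$, and Lemma 1 applies. ∎

## 6. The Kazhdan–Lusztig order

Permutations are written in one-line notation. Write $\mathcal L(x)$ and $\mathcal R(x)$ for the left and right descent sets of $x$. They are the descent sets of its Robinson–Schensted tableaux $P(x)$ and $Q(x)$.

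Let $C_x$ be the basis denoted $C'_x$ in [KL1] of the Hecke algebra $\mathcal H$ over $\mathbb Z[v^{\pm1}]$. Write $C_xC_y=\sum_z h_{x,y,z}C_z$. We use the following standard facts; see [KL1], [Lu, Chapters 13–15] and [Ge].

* **(K1)** Each $h_{x,y,z}$ has nonnegative coefficients and is invariant under $v\mapsto v^{-1}$. Its exponents are congruent to $\ell(x)+\ell(y)+\ell(z)$ modulo 2. We have $z\le_Ly$ if and only if $h_{x,y,z}\ne0$ for some $x$, and similarly on the right.
* **(K2)** We have $z\sim_Ly$ if and only if $Q(z)=Q(y)$. If $z\le_Ly$ or $z\le_Ry$, then $\operatorname{sh}z\trianglelefteq\operatorname{sh}y$ in the dominance order.
* **(K3)** We have $\deg h_{x,y,z}\le d(\operatorname{sh}z)$, with equality only if $z\sim_Ly$. This is Lusztig's property P8 together with the formula $\mathbf a(z)=d(\operatorname{sh}z)$.
* **(K4)** Let $w_I$ be the longest element of the parabolic subgroup generated by $I$. The ideal $C_{w_I}\mathcal H$ has basis $\{C_y:I\subseteq\mathcal L(y)\}$. For these $y$ we have $C_{w_I}C_y=\pi_IC_y$, where $\pi_I$ is invariant under $v\mapsto v^{-1}$ and has degree $\ell(w_I)$. The same holds on the right.

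**Proposition 7.** $S_{14}\not\le_{KL}T_{14}$.

*Proof.* Put
$$w=[4,8,3,11,2,14,7,10,1,13,6,9,5,12],$$
$$z=[4,8,3,2,1,12,7,6,5,14,11,10,9,13].$$
These are the inverses of the column reading words of $T_{14}$ and $S_{14}$, so $Q(w)=T_{14}$ and $Q(z)=S_{14}$. Their lengths are 40 and 28. Their left descent sets are the sets $I$ and $J$ generating the Young subgroups of types $(4,4,3,3)$ and $(4,4,4,2)$, respectively.

Suppose $z\le_Lw$, so that $C_z$ occurs in some $C_xC_w$. By positivity and (K4), it occurs in $C_{w_J}C_xC_{w_I}C_w$. Hence $h_{e,w,z}\ne0$ for some $e$ with $J\subseteq\mathcal L(e)$ and $I\subseteq\mathcal R(e)$.

Now $z\le_Re\le_Rw_J$, and both $z$ and $w_J$ have shape $(4,4,3,3)$. By (K2), $e$ has this shape too. The descent conditions then determine both of its tableaux:

* The first two columns of each are $1,2,3,4$ and $5,6,7,8$.
* The other columns of $P(e)$ are $9,10,11,12$ and $13,14$.
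* The other columns of $Q(e)$ are $9,10,11,14$ and $12,13$.

Thus
$$e=[4,3,2,1,8,7,6,5,12,11,10,14,13,9],\qquad\ell(e)=21 .$$

Since $C_e\in\mathcal HC_{w_I}$, the polynomial $h_{e,w,z}$ is divisible by $\pi_I$. The quotient is nonzero and invariant under $v\mapsto v^{-1}$, so $\deg h_{e,w,z}\ge\ell(w_I)=18$. As $z\not\sim_Lw$, (K3) gives $\deg h_{e,w,z}<19$.

So the degree is 18. But $21+40+28$ is odd, which contradicts (K1). ∎

**Proposition 8.** $D\le_{KL}Y$.

*Proof.* Put
$$y=[4,3,8,7,10,2,12,6,9,1,11,5],\qquad z=[4,3,8,7,2,1,12,10,6,5,11,9].$$
Row insertion gives $Q(y)=Y$ and $Q(z)=D$. The two permutations lie in the same coset of the parabolic subgroup permuting the last eight positions. So their Kazhdan–Lusztig polynomial is $P_{z,y}=P_{\bar z,\bar y}$, where
$$\bar y=62845173,\qquad \bar z=21864375$$
have lengths 16 and 11.

*Step 1: the slice.* We use Williamson's description [Wi, §§3.3–3.4] of the Kashiwara–Saito singularity [KS]. With $\mathsf J=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, the matrices
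$$\begin{pmatrix}\mathsf J&0&0&0\\B_1&0&\mathsf J&0\\B_2&\mathsf J&0&0\\B_0&B_3&B_4&\mathsf J\end{pmatrix}$$
form a normal slice to the Schubert cell of $21654387$. The intersection of this slice with the Schubert variety of $\bar y$ has $B_0=0$ and is isomorphic to
$$\mathcal S=\{(M_i)_{i\in\mathbb Z/4}\in\operatorname{Mat}_2(\mathbb C)^4:\ \det M_i=0,\ M_{i+1}M_i=0\}.$$
Here $M_i$ is $B_i$ or its transpose, multiplied by a constant invertible matrix.

Let $s\in\mathcal S$ be a point where $B_3$ has rank one and the other $B_i$ vanish. Let $\mathsf P\subset GL_8$ be the upper block triangular group with $2\times2$ blocks. Block row and column operations show that $s\in\mathsf P\bar z\mathsf P$.

The permutation $\bar y$ has left and right descents at $1,3,5,7$. So the preimage of its Schubert variety in $GL_8$ is stable under $\mathsf P$ on both sides. By [KL2], $P_{\bar z,\bar y}$ is therefore the local intersection cohomology Poincaré polynomial of $\mathcal S$ at $s$.

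*Step 2: the polynomial.* Resolve $\mathcal S$ by choosing one-dimensional subspaces $l_i$ with $\operatorname{im}M_i\subseteq l_i\subseteq\ker M_{i+1}$. The total space is a vector bundle of rank 4 over $(\mathbb P^1)^4$. The fiber over $(M_i)$ is $(\mathbb P^1)^f$, where $f$ counts the indices with $M_i=M_{i+1}=0$.

Away from the origin, $f\le2$. The locus $f=1$ has codimension 3, and the locus $f=2$ has codimension 5. So the resolution is small away from the origin.

At $s$ the fiber is $(\mathbb P^1)^2$, which gives $P_{z,y}=(1+q)^2$. The length difference is 5, so $\mu(z,y)=1$.

*Step 3: the order relation.* Apply the left star operation for $\{s_9,s_{10}\}$ to both permutations:
$$y^*=[4,3,8,7,11,2,12,6,9,1,10,5],\qquad z^*=[4,3,8,7,2,1,12,9,6,5,11,10].$$
This operation preserves left cells, and $\mu(z^*,y^*)=\mu(z,y)=1$ by [KL1, Theorem 4.2]. We have $s_{11}\in\mathcal L(z^*)\setminus\mathcal L(y^*)$, so $C_{z^*}$ occurs in $C_{s_{11}}C_{y^*}$. Hence $z\sim_Lz^*\le_Ly^*\sim_Ly$. ∎

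### Proof of Theorems A and B

Propositions 3, 6, 7 and 8, together with (2), prove the statements for $n=12$ and $n=14$.

For larger $n$, let $T^+$ be obtained from $T$ by appending $n+1$ to the first row. Then $V_{T^+}$ is the preimage of $V_T$ under the projection $\mathfrak n_{n+1}\to\mathfrak n_n$, because it lies in that irreducible preimage and has the same codimension. So $S\le_GT$ if and only if $S^+\le_GT^+$.

The same equivalence holds for $\le_{KL}$, because the left preorder restricts to the left preorder of a standard parabolic subgroup (see [Ta, §3.1]). This proves Theorem A.

For Theorem B, append $13,\dots,n$ to the first rows in (2). If transposition reversed the resulting relation, then $N\oplus0$ would lie in a variety projecting into $V_Y$ for every $N$ with tableau $D$. This contradicts Proposition 3. ∎

## 7. Five lines: proof of Theorem C

Take $k=4$ and the window $(2,18)$, and write $U_j=E^j_2$. Here $\dim\mathcal C=60$.

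Let $\Omega\subset\mathcal C$ be the open set where $U_0,\dots,U_4$ are pairwise skew and $\Delta(U_0,\dots,U_3)\ne0$. By (L3), choosing a transversal $m$ to the first four lines defines an étale double cover $\widetilde\Omega\to\Omega$. Let $\mathcal Z\subset\widetilde\Omega$ be the reduced closed subvariety on which $m$ meets $U_4$ and
$$\operatorname{im}A_0\subseteq U_0,\qquad A_4U_4=0,$$
$$A_j\in\mathbb CR_j\ \ (j=1,2,3),\qquad A_1+A_2+A_3\in\langle R_0,R_4\rangle .$$

**The variety $\mathcal Z$ is smooth and irreducible of dimension 40.** For fixed $m$, the flags $E$ with $\dim (E_2\cap m)=1$ form a smooth irreducible variety of dimension 5. So the allowed tuples $(m,E^0,\dots,E^4)$ form a smooth irreducible variety of dimension $4+25=29$.

The operators $R_0,\dots,R_3$ form a basis of $\mathfrak a_m$, so $\langle R_1,R_2,R_3\rangle\cap\langle R_0,R_4\rangle$ always has dimension one. Thus $\mathcal Z$ is a vector bundle of rank $5+5+1$ over that variety.

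**Its image is open in some $\mathcal C(T)$.** Apply Lemma 2 with $r=4$, $H=U_0$ and $K=U_4$. At every point of $\mathcal Z$ we have $(\alpha,\beta,\gamma)=(0,0,2)$, so the Jordan type is $\lambda=(5,5,3,3)$.

The image $\mathcal Z'$ of $\mathcal Z$ in $\Omega$ is closed and irreducible of codimension $20=d(\lambda)$. By Lemma 1, $\mathcal Z'=\Omega\cap\mathcal C(T)$, where $T$ is the tableau of a general point of $\mathcal Z'$.

**The image has two branches along a locus of codimension two.** The map $\mathcal Z\to\Omega$ is finite and unramified. Suppose a point has two preimages. Then both transversals meet $U_4$. Also $A_1=A_2=A_3=0$, since the images of these operators lie in both transversals, which are skew. Conversely, every point of $\mathcal Z'$ with these properties has two preimages.

This locus is nonempty and has dimension $8+5\cdot4+10=38$. The three terms count the two skew lines, the five flags whose lines meet both, and the pair $(A_0,A_4)$.

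Off this locus, the map is finite, unramified and injective, hence a closed immersion. So $\mathcal Z'$ is smooth in codimension one. It is not normal, because the finite birational map $\mathcal Z\to\mathcal Z'$ is not injective. By Serre's criterion, $\mathcal Z'$ fails $S_2$, so it is not Cohen–Macaulay.

**Transfer to the Springer fiber.** Normality and the Cohen–Macaulay property at a point are preserved and reflected by smooth maps. All points of $\mathcal Z'$ have Jordan type $\lambda$. By Lemma 1, the orbital variety $V_T\cap\mathcal O_\lambda$ is therefore neither normal nor Cohen–Macaulay, where $\mathcal O_\lambda$ is the nilpotent orbit of type $\lambda$.

Finally, fix $N_0\in\mathcal O_\lambda$. The variety $\{g\in GL_{16}:g^{-1}N_0g\in V_T\}$ maps smoothly onto this orbital variety. Through $g\mapsto gF_\bullet$, it also maps smoothly onto the component of the Springer fiber of $N_0$ indexed by $T$. That component is thus neither normal nor Cohen–Macaulay. ∎
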